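# How Many Engines Replace a Flywheel? A Two-Thirds Law for Inertialess Gyration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical gyrating engines on a common shaft run without inertia when their phases make the combined torque positive at every angle. For a torque with mean $c_0$ and Lipschitz constant $L$, Ventura Siches et al. bounded the number of engines needed by $\lceil \pi L/c_0\rceil$. We show that $\lceil 2.65(\Lambda/c_0)^{2/3}\rceil$ engines suffice, where $\Lambda\le L$ is the root-mean-square slope of the torque. Some torques require more than $1.48(\Lambda/c_0)^{2/3}$ engines, whatever the phases. The exponent $2/3$ is also optimal in terms of $L$. For a prescribed number $m$ of engines, the smallest torque ripple that can be guaranteed has order $m^{-3/2}$. We also solve the two standard examples. For equidistant Stirling engines we find the exact temperature threshold, and show that other phases save at most one engine in the usual parameter range. For the Brownian gyrating engine with equal resistors, three engines are necessary and sufficient at every nonzero temperature difference and every modulation depth.

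## I. Introduction

A gyrating engine is a rotor whose angle $\theta$ obeys

$$
\dot\theta=\omega,\qquad \mathcal I\dot\omega=\mathcal T(\theta)-\Gamma\omega . \tag{1}
$$

Here $\mathcal I$ is the moment of inertia, $\Gamma>0$ accounts for friction and load, and the torque $\mathcal T$ is $2\pi$-periodic with mean $c_0>0$. If $\mathcal T$ changes sign, the rotor needs stored kinetic energy to complete a turn.

Ventura Siches, Movilla Miangolarra, Taghvaei, Chen and Georgiou [1] proposed to remove this need by rigidly coupling $m$ copies of the engine. An *arrangement* of phases $\varphi=(\varphi_1,\dots,\varphi_m)$ replaces $\mathcal T$ in (1) by

$$
\mathcal T_\varphi(\theta)=\frac1m\sum_{j=1}^m\mathcal T(\theta+\varphi_j).
$$

For the equidistant phases $\varphi_j=2\pi j/m$ we write $\mathcal T_m$. We call an arrangement *inertialess* if $\mathcal T_\varphi>0$ everywhere. This is precisely the condition for the rotor to approach a rotating cycle from every initial state, for every value of $\mathcal I$.

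Let $N(\mathcal T)$ be the least number of engines in an inertialess arrangement, and let $N_{\rm eq}(\mathcal T)$ be the least number in an equidistant one. The general result of [1] bounds these numbers by $\lceil\pi L/c_0\rceil$ for an $L$-Lipschitz torque. That paper also gives perturbative conditions under which three Stirling engines, or three Brownian gyrating engines, are enough. Later work on coupled Stirling engines has addressed synchronization under weak coupling [2], and we know of no improvement to the count.

We show that the worst-case count grows with exponent $2/3$. The reason is arithmetic. An equidistant arrangement of $m$ engines passes only the harmonics whose order is divisible by $m$. A torque that defeats every $m$ between $M/2$ and $M$ must therefore carry many different high harmonics, and this forces its slope to be large.

The closest mathematical antecedent is Bakhvalov's idea of choosing the number of nodes of a quadrature rule at random [3], developed by Kritzer, Kuo, Nuyens and Ullrich [4]. With at most $M$ nodes and one square-integrable derivative, it gives an error of nearly $M^{-3/2}$. The rule of [4] uses a prime number of nodes and provably loses a factor $\sqrt{\log M}$. Bounds without this loss are known in mean square over a random shift [5], but positivity of a torque requires control at every shift. We use the weighted Cauchy–Schwarz step of [4], admit composite $m$, and obtain a uniform bound with no logarithm. We then prove lower bounds that hold even when the phases are tuned with full knowledge of the torque.

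Section II recalls the two models and explains where the linear bound comes from. Section III states the results, and Section IV discusses their scope. The proofs are in the appendixes.

## II. Examples of gyrating engines

Throughout, $\langle\cdot\rangle$ denotes the average over $\theta$. Torques are absolutely continuous with square-integrable derivative, and we write

$$
\mathcal T(\theta)=\sum_{k\in\mathbb Z}c_ke^{ik\theta},\qquad
\Lambda^2=\langle(\mathcal T')^2\rangle=\sum_k k^2|c_k|^2 .
$$

Every $L$-Lipschitz torque is of this kind, with $\Lambda\le L$.

### A. Stirling engine

We use the model of Toyabe and Izumida [6], in the delay-free form adopted in [1]:

$$
\frac{\mathcal T^{\rm S}(\theta)}{\zeta nRT_0}
=\epsilon\left(\frac{1+\delta\sin\theta}{1+\epsilon(1-\cos\theta)}-P\right)\sin\theta , \tag{2}
$$

with

$$
\epsilon=\frac{sr}{V_0},\qquad \delta=\frac{\alpha\Delta T}{2T_0},\qquad P=\frac{p_0V_0}{\zeta nRT_0}.
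$$

The piston has area $s$ and the crank has radius $r$. The cylinder holds $n$ moles of gas with least volume $V_0$, the outside pressure is $p_0$, and $R$ is the gas constant. The two baths have mean temperature $T_0$ and temperature difference $\Delta T>0$. The coefficients $\alpha$ and $\zeta$ are empirical.

### B. Brownian gyrating engine

In the engine introduced in [7], thermal noise from two resistors at temperatures $T_1$ and $T_2$ charges three capacitors whose dielectrics are linked to the rotor. With the linkage of [1], the capacitance matrix is

$$
C(\theta)=C_0\begin{bmatrix}2+\beta\cos(\theta+\pi/3)&-1-\beta\cos\theta\\ -1-\beta\cos\theta&2+\beta\cos(\theta-\pi/3)\end{bmatrix},\qquad 0<\beta<1 .
$$

We take equal resistances, as in the examples of [1]. When the circuit is fast compared with the rotor, the charge covariance $\Sigma$ and the torque are determined by

$$
C^{-1}\Sigma+\Sigma C^{-1}=2k_B\operatorname{diag}(T_1,T_2),\qquad
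\mathcal T^{\rm B}=-\tfrac12\operatorname{Tr}\!\left[(C^{-1})'\,\Sigma\right]. \tag{3}
$$

### C. Remark on arrangements fixed in advance

A linear count is unavoidable if one arrangement must serve all torques with $L/c_0\le\kappa$. Given the phases, let $\mathcal T(\theta)=L\operatorname{dist}(\theta,\{\varphi_1,\dots,\varphi_m\})$. Then $\mathcal T_\varphi(0)=0$. If $g_j$ are the gaps between consecutive phases, then $c_0=L\sum_j g_j^2/(8\pi)\ge\pi L/(2m)$. Hence $m>\pi\kappa/2$ is necessary.

This condition is also sufficient. The function $\mathcal T_m$ is $L$-Lipschitz with period $2\pi/m$, and averaging over a period centered at its minimum gives $c_0-\min\mathcal T_m\le\pi L/(2m)$. This is the classical error bound for the rectangle rule.

However, the unfavorable torque changes with $m$, whereas a designer has one given engine. For instance, the triangular wave of period $2\pi$ is offered in [1] as a case where the linear bound is tight. Its harmonics are all odd, so two opposed engines already produce a constant torque.

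## III. Results

Our main result determines the worst-case number of engines to within a factor of $1.8$, apart from rounding.

**Theorem 1.**

(a) *For every torque and every integer $M\ge1$, some integer $m\in(M/2,M]$ satisfies*

$$
\max_\theta|\mathcal T_m(\theta)-c_0|\le 4.3\,\Lambda M^{-3/2}. \tag{4}
$$

*Consequently, every nonconstant torque has*

$$
N\le N_{\rm eq}\le\big\lceil 2.65\,(\Lambda/c_0)^{2/3}\big\rceil\le\big\lceil 2.65\,(L/c_0)^{2/3}\big\rceil . \tag{5}
$$

(b) *For every $\kappa\ge1$ there is a torque with $\Lambda/c_0=\kappa$ and $N>1.48\,\kappa^{2/3}$.*

(c) *For a probability vector $w=(w_1,\dots,w_M)$, put*

$$
q(w)=\frac{\pi^2}{3}\sum_{m,n=1}^M\frac{w_mw_n}{\operatorname{lcm}(m,n)^2},\qquad
\kappa_M=\big(\min_w q(w)\big)^{-1/2}.
$$

*Every torque with $\Lambda/c_0<\kappa_M$ has $N_{\rm eq}\le M$, and some torque with $\Lambda/c_0=\kappa_M$ has $N_{\rm eq}>M$.*

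For example, at $L/c_0=10^3$ the bound of [1] is $3142$ engines, while (5) gives $265$. Part (b) shows that unequal spacing cannot change the worst-case order. Part (c) gives the exact worst-case threshold for equal spacing, as a finite quadratic program.

The torque in (b) is a narrow pulse, for which $L$ is much larger than $\Lambda$. One might therefore hope for a smaller exponent in terms of $L$. The next result rules this out.

**Theorem 2.**

(a) *For every $\kappa\ge10$ there is a smooth torque with $L/c_0\le\kappa$ and $N_{\rm eq}>(\kappa/10)^{2/3}$.*

(b) *There is an absolute constant $\gamma>0$ such that, for all large $\kappa$, some smooth torque has $L/c_0\le\kappa$ and*

$$
N\ge\gamma\,\frac{\kappa^{2/3}}{(\log\kappa)^{5/3}} .
$$

These theorems concern the worst case. The two engines of Section II have geometrically decaying harmonics, and can be treated exactly.

### A. Inertialess Stirling engine

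Set

$$
\rho=\frac{\epsilon}{1+\epsilon+\sqrt{1+2\epsilon}},
$$

so that $\rho\approx\epsilon/2$ for small $\epsilon$.

**Theorem 3.** *The mean Stirling torque is $\zeta nRT_0\,\delta\rho$.*

(a) *Equidistant arrangements of one or two engines are never inertialess. For $m\ge3$, the equidistant arrangement is inertialess if and only if*

$$
\delta>\delta_m:=\frac{2\rho^{\,m-1}}{\sqrt{(1-\rho^{2m})(1-\rho^{2m-4})}} . \tag{6}
$$

(b) *Suppose that $\rho\le1/10$ and $|2\rho-\epsilon P|\ge2\rho^2$. Then every inertialess arrangement of $m$ engines has $\delta>0.23\,\rho^{m-1}$, and*

$$
N_{\rm eq}-1\le N\le N_{\rm eq}.
$$

For three engines, (6) reads

$$
\frac{\alpha\Delta T}{4T_0}>\frac{\epsilon^2}{4}\,\big(1+O(\epsilon)\big).
$$

The sufficient condition in [1] is $\alpha\Delta T/(4T_0)\gg\epsilon$, so the true threshold is lower by a full power of $\epsilon$. With the parameters of [1], the earlier condition asks for $\Delta T\gg39$ K. The exact threshold is about $0.053$ K for three engines and $1.5\times10^{-4}$ K for four.

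The threshold is nevertheless positive for every $m$. As $\delta\to0$ with $\rho$ fixed, $N_{\rm eq}=\log(1/\delta)/\log(1/\rho)+O(1)$. Under the hypotheses of (b), the same law holds for arbitrary phases. The second of those hypotheses excludes an accidental near-cancellation of the first harmonic.

### B. Inertialess Brownian gyrating engine

Set $\eta=\beta/(4+\sqrt{16-\beta^2})$ and $\tau=\frac{\sqrt3}{2}k_B(T_1-T_2)$.

**Theorem 4.** *The torque defined by (3) and its mean are*

$$
\mathcal T^{\rm B}(\theta)=-\tau\,\frac{\beta\cos\theta}{4+\beta\cos\theta},\qquad
c_0=\frac{2\tau\eta^2}{1-\eta^2}. \tag{7}
$$

*If $T_1\ne T_2$, then for every $m\ge1$,*

$$
\min_\theta\frac{\mathcal T^{\rm B}_m(\theta)}{c_0}=\frac{1-\eta^{m-2}}{1+\eta^m}. \tag{8}
$$

*Three equidistant engines give a sign-definite torque for every $0<\beta<1$ and every $T_1\ne T_2$. No arrangement of two engines does.*

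Since $\eta<0.128$, the torque of three engines never falls below 87% of its mean. The condition $\sqrt3\,|\Delta T|/(64T_0)\gg\beta$ of [1] can thus be dropped. That condition cannot hold at the value $\beta=0.1$ used there, because $|\Delta T|<2T_0$.

To leading order in $\beta$, (7) recovers the magnitude $\sqrt3k_B|\Delta T|\beta^2/64$ found in [1]. With the capacitance matrix above, the rotation has the sign of $T_1-T_2$, opposite to the sign reported there. This affects only the direction of motion.

### C. Remarks on equalizing the torque

Theorem 1 is free to choose $m$. If $m$ is prescribed, equal spacing can leave a ripple of $\pi L/(2m)$, as Section II C shows. The optimization of phases to reduce ripple was carried out in [1] for two engines. We determine its worst-case order for every $m$.

**Theorem 5.** *Let $m\ge1$.*

(a) *Every torque admits an arrangement of exactly $m$ engines with*

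$$
\max_\theta|\mathcal T_\varphi(\theta)-c_0|\le226\,\Lambda\,m^{-3/2}.
$$

(b) *There is a smooth nonconstant torque for which every arrangement of $m$ engines has*

$$
\big\langle(\mathcal T_\varphi-c_0)^2\big\rangle^{1/2}\ge\tfrac1{29}\,L\,m^{-3/2}.
$$

The order is therefore $m^{-3/2}$ for both peak and root-mean-square ripple, with the slope measured by either $\Lambda$ or $L$. Part (a) uses the recent solution of the Komlós problem [8,9]. None of the other results depends on it.

## IV. Conclusions

The number of coupled engines needed to replace inertia grows, in the worst case, as the two-thirds power of the ratio of slope to mean torque. Equal spacing attains this law when the number of engines is matched to the torque. When that number is prescribed, tuned phases attain the corresponding ripple $m^{-3/2}$.

The two examples behave differently near equilibrium. At $\Delta T=0$ the Stirling engine retains a gas-spring torque with infinitely many harmonics, so ever more engines are needed as $\Delta T$ decreases. The capacitance matrix of the Brownian engine has constant determinant. Its equilibrium torque vanishes, and three engines always suffice.

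Two gaps remain. We have not found the best constant for arbitrary phases in Theorem 1. For arbitrary phases with the slope measured by $L$, our upper and lower bounds on $N$ differ by a factor of order $(\log\kappa)^{5/3}$. All results concern the deterministic, rigidly coupled model (1).

## Appendix A: Number of engines needed for inertialess operation

We first recall why positivity is the right criterion (compare [1,7]). A zero of $\mathcal T_\varphi$ gives an equilibrium for every $\mathcal I$. Suppose instead that $0<a\le\mathcal T_\varphi\le b$. For $\mathcal I=0$ we have $\dot\theta\ge a/\Gamma$. For $\mathcal I>0$, the velocity enters the interval $[a/(2\Gamma),2b/\Gamma]$ and stays there. The energy $E=\mathcal I\omega^2/2$ then obeys

$$
\frac{dE}{d\theta}=\mathcal T_\varphi(\theta)-\Gamma\sqrt{2E/\mathcal I}.
$$

On this range, the derivative of the right side with respect to $E$ is negative and bounded away from zero. The return map is thus a contraction, and one rotating cycle attracts all solutions.

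We will use three elementary facts.

1. The Fourier coefficients of $\mathcal T_\varphi$ are $c_kp_k$, where $p_k=\frac1m\sum_je^{ik\varphi_j}$. For equidistant phases, $p_k$ equals $1$ if $m\mid k$ and $0$ otherwise.
2. If $\mathcal T_\varphi>0$, then $|c_kp_k|<c_0$ for all $k\neq0$.
3. The Fejér kernel $F(\theta)=\sum_{|k|\le D}f_ke^{ik\theta}$, with $f_k=1-|k|/(D+1)$, is nonnegative. It satisfies $\langle F\rangle=1$, $F(0)=D+1$ and $\langle F^2\rangle\ge\frac23(D+1)$.

### Proof of Theorem 1

*Part (a).* Let $e_m=\max|\mathcal T_m-c_0|$, so that $e_m\le\sum_{k\ne0,\;m\mid k}|c_k|$. For a probability vector $w$, put $W_k=\sum_{m\mid k}w_m$. Expanding the square and summing over common multiples gives $\sum_{k\neq0}W_k^2/k^2=q(w)$. By the Cauchy–Schwarz inequality,

$$
\sum_m w_me_m\le\sum_{k\ne0}|c_k|W_k\le\Lambda\sqrt{q(w)} . \tag{A1}
$$

Take $w_m=m^2/S$ for $M/2<m\le M$ and $w_m=0$ otherwise, where

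$$
S=\sum_{M/2<m\le M}m^2\ge\int_{M/2}^Mx^2dx=\frac{7M^3}{24}.
$$

Then

$$
q(w)=\frac{\pi^2}{3S^2}\sum_{M/2<m,n\le M}\gcd(m,n)^2 .
$$

The diagonal terms of the sum add up to $S$. To bound the others, let $n_d$ be the number of multiples of $d$ in $(M/2,M]$. We have $n_d=\lceil\lfloor M/d\rfloor/2\rceil$, so $n_d\ge j$ exactly when $d\le M/(2j-1)$. At most $n_d(n_d-1)$ ordered pairs $m\ne n$ have greatest common divisor $d$. Using $\sum_{d\le x}d^2\le x^3$, we obtain

$$
\begin{aligned}
\sum_{m\ne n}\gcd(m,n)^2&\le\sum_dd^2n_d(n_d-1)
=\sum_{j\ge2}2(j-1)\sum_{d\le M/(2j-1)}d^2\\
&\le M^3\sum_{j\ge2}\frac{2j-2}{(2j-1)^3}
=\frac{M^3}{8}\Big(\pi^2-7\sum_{j\ge1}j^{-3}\Big)<0.182\,M^3 .
\end{aligned}
$$

Therefore

$$
q(w)\le\frac{\pi^2}{3M^3}\left(\frac{24}{7}+0.182\cdot\frac{576}{49}\right)<\frac{4.3^2}{M^3},
$$

and (A1) gives (4). Since $2.65^{3/2}>4.3$, the choice $M=\lceil2.65(\Lambda/c_0)^{2/3}\rceil$ makes $e_m<c_0$. This proves (5).

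*Part (b).* Let $X=(\pi^2\kappa^2/3)^{1/3}$, so that $X>1.48\kappa^{2/3}$. On $[-\pi,\pi]$ define the pulse

$$
\mathcal T(\theta)=\max\{0,\;1-(X\theta/\pi)^2\}.
$$

Integration gives $c_0=2/(3X)$ and $\Lambda^2=4X/(3\pi^2)$, so $\Lambda/c_0=\kappa$. Each shifted pulse is positive only on an open arc of length $2\pi/X$. Finitely many such open arcs can cover the circle only if their total length exceeds $2\pi$. Thus $N>X$.

*Part (c).* Let $w$ minimize $q$. If $\Lambda/c_0<\kappa_M$, then (A1) gives $e_m<c_0$ for some $m\le M$.

For the converse, the derivative of $q$ at $w$ toward each vertex of the probability simplex is nonnegative. This means that

$$
\frac{\pi^2}{3}\sum_{n=1}^M\frac{w_n}{\operatorname{lcm}(m,n)^2}\ge q(w)\qquad(1\le m\le M). \tag{A2}
$$

Define

$$
\mathcal T(\theta)=q(w)-\sum_{k\ne0}\frac{W_k}{k^2}e^{ik\theta}.
$$

It has $c_0=\Lambda^2=q(w)$, and hence $\Lambda/c_0=\kappa_M$. The value $\mathcal T_m(0)$ equals $q(w)$ minus the left side of (A2). It is therefore nonpositive for every $m\le M$. ∎

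*Smoother torques.* The same argument gives the sharp order at any integer smoothness $\nu\ge1$. Let $\Lambda_\nu$ be the root mean square of the $\nu$th derivative. Harmonics with $0<|k|\le M/2$ do not enter (4), so $\Lambda$ may be replaced there by $(2/M)^{\nu-1}\Lambda_\nu$. This gives $N_{\rm eq}=O\big((\Lambda_\nu/c_0)^{2/(2\nu+1)}\big)$ for $\Lambda_\nu/c_0\ge1$. Conversely, a fixed smooth pulse compressed to width $2\pi/X$ has $N>X$, with $\Lambda_\nu/c_0$ proportional to $X^{\nu+1/2}$.

### Proof of Theorem 2

*Part (a).* The Rudin–Shapiro theorem [10] provides signs $r_k=\pm1$ such that $|\sum_{k=1}^Dr_ke^{ik\theta}|\le5\sqrt D$ for all $D$ and $\theta$. By Bernstein's inequality, the torque

$$
\mathcal T(\theta)=1+2\sum_{k=1}^Dr_k\cos k\theta \tag{A3}
$$

has $L\le10D^{3/2}$. It also has $|c_m|=c_0$ for each $m\le D$, so facts 1 and 2 give $N_{\rm eq}\ge D+1$. Take $D=\lfloor(\kappa/10)^{2/3}\rfloor$.

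*Part (b).* A large variance does not by itself force a torque to change sign, since the variance could come from narrow positive peaks. We exclude such peaks by giving the harmonics random phases.

For $v\in\mathbb C^D$ and complex numbers $\xi_1,\dots,\xi_D$ of modulus one, put

$$
Y_v(\theta)=\operatorname{Re}\sum_{k=1}^D\bar\xi_kv_ke^{ik\theta}.
$$

With $\|\cdot\|$ the Euclidean norm, Parseval's identity gives $\langle Y_v^2\rangle=\|v\|^2/2$. In particular, $\langle|Y_v|\rangle\le\|v\|$. Let $\mathcal V$ be the set of vectors with entries $v_k=\int e^{-ikx}d\mu(x)$, where $\mu$ is a probability measure on the circle.

**Lemma.** *There is an absolute constant $K_0$ such that, for every $D\ge2$, the $\xi_k$ can be chosen with*

(i) $\displaystyle\max_\theta\Big|\sum_{k=1}^D k\xi_ke^{ik\theta}\Big|\le K_0D^{3/2}\sqrt{\log D}$, *and*

(ii) $\langle|Y_v|\rangle\ge\|v\|/20$ *for all $v\in\mathcal V$ with $\|v\|\ge K_0\log^2D$.*

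The proof borrows two devices from compressed sensing. One is Maurey's empirical approximation, as used by Rudelson and Vershynin [11]. The other is the sorting of coefficients into dyadic layers, as used by Haviv and Regev [12].

*Proof.* Choose the $\xi_k$ independently and uniformly on the unit circle. Below, $K_1,\dots,K_4$ are absolute constants.

Apply Hoeffding's inequality at $D^2$ equally spaced angles, and bound the derivative of the sum in (i) by $D^3$ between them. For large $K_0$, this gives (i) with probability at least $3/4$. We show that (ii) also holds with probability at least $3/4$.

*Step 1: finite approximations.* Let $H=\lceil\log_2D\rceil$ and $1\le l\le H$. Given $v\in\mathcal V$, draw $\lceil K_14^l\log D\rceil$ independent points from its measure $\mu$. For large $K_1$, Hoeffding's inequality shows that with positive probability all $D$ empirical coefficients are within $2^{-l}/200$ of those of $v$. Rounding the points to a uniform grid of $2000D^2$ points changes each coefficient by at most $\pi/(2000D)\le2^{-l}/200$.

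We can therefore assign to each $v$, independently of $\xi$, vectors $v^{(l)}$ with

$$
|v_k^{(l)}|\le1,\qquad |v^{(l)}_k-v_k|\le2^{-l}/100 .
$$

For each $l$, these vectors range over a set of size at most $\exp(K_24^l\log^2D)$.

*Step 2: layers.* Let $B_l$ be the set of indices $k$ for which $l$ is the first level with $|v_k^{(l)}|\ge2^{-l}$. Put $u_k=v_k^{(l)}$ on $B_l$, and $u_k=0$ outside all layers. On $B_l$ we have

$$
|u_k-v_k|\le|u_k|/100,\qquad |u_k|\le3\cdot2^{-l}.
$$

For $l\ge2$ the second bound follows from $|v_k^{(l-1)}|<2^{1-l}$, and for $l=1$ it follows from $|u_k|\le1$. Outside the layers, $|v_k|\le1.01/D$. Hence

$$
\|u-v\|\le\|u\|/100+1 . \tag{A4}
$$

*Step 3: concentration, one layer at a time.* For $t\in\{1,\frac12,\dots,2^{-H}\}$, set $Z_0=1$ and

$$
Z_l=\Big\langle\exp\Big(it\operatorname{Re}\sum_{k\in B_1\cup\dots\cup B_l}\bar\xi_ku_ke^{ik\theta}\Big)\Big\rangle .
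$$

As a function of $\xi$, $Z_l$ is determined by $(t,v^{(1)},\dots,v^{(l)})$. There are at most $\exp(K_34^l\log^2D)$ such tuples.

Fix one tuple and condition on the $\xi_k$ with $k\notin B_l$. Averaging over one uniform phase produces the Bessel factor $J_0(t|u_k|)$, which does not depend on $\theta$. The conditional mean of $Z_l$ is thus $b_lZ_{l-1}$, where $b_l=\prod_{k\in B_l}J_0(t|u_k|)$.

By Parseval's identity, $Z_l$ is a $3t2^{-l}$-Lipschitz function of the arguments of the $\xi_k$, $k\in B_l$, in the Euclidean metric. Write each argument as $2\pi\Phi(g_k)$, where $g_k$ is a standard normal variable and $\Phi$ is its distribution function. This map is $\sqrt{2\pi}$-Lipschitz.

Gaussian concentration [13] states that a real $\ell$-Lipschitz function of a standard normal vector deviates from its mean by more than $y$ with probability at most $2e^{-y^2/(2\ell^2)}$. Applied to real and imaginary parts, it gives

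$$
\Pr\big(|Z_l-b_lZ_{l-1}|>K_4t\log D\big)\le4\exp\Big(-\frac{K_4^2\,4^l\log^2D}{72\pi}\Big).
$$

For large $K_4$, the sum of these probabilities over all levels and all tuples is at most $1/4$.

Suppose that none of these events occurs. We have $t|u_k|\le1$, and $0\le J_0(x)\le1-x^2/4+x^4/64\le e^{-x^2/5}$ on $[0,1]$. Iterating over the layers gives, for all $v$ and $t$ at once,

$$
|Z_H|\le\exp(-t^2\|u\|^2/5)+K_4tH\log D . \tag{A5}
$$

*Step 4: conclusion.* Let $\|v\|\ge K_0\log^2D$, with $K_0$ large. By (A4), $\|u\|\ge(\|v\|-1)/1.01\ge1$. Also $\|u\|\le\sqrt D$, so one of the allowed values of $t$ satisfies $1\le t\|u\|<2$.

For this $t$, the first term of (A5) is less than $0.82$. The second is at most $0.02$ when $K_0$ is large enough. Hence

$$
0.16\le|1-Z_H|\le t\langle|Y_u|\rangle,
$$

and so $\langle|Y_u|\rangle\ge0.08\|u\|$. Using (A4) again,

$$
\langle|Y_v|\rangle\ge0.07\|u\|-1\ge\|v\|/20
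$$

for large $K_0$. This proves the lemma. ∎

Now fix $M\ge1$ and put $D=1500M$. With $\xi$ from the lemma, define

$$
\mathcal T(\theta)=c_0+2\operatorname{Re}\sum_{k=1}^D\xi_ke^{ik\theta},\qquad c_0=\frac1{K_0\log^2D}.
$$

By (i),

$$
L/c_0\le2K_0^2D^{3/2}(\log D)^{5/2}. \tag{A6}
$$

Suppose that an arrangement of $m\le M$ engines has $\mathcal T_\varphi\ge0$. The convolution of $\mathcal T_\varphi/c_0$ with the Fejér kernel is then nonnegative with mean one. So the vector $v_k=f_k\xi_kp_k/c_0$ belongs to $\mathcal V$.

For this vector the random phases cancel:

$$
2c_0Y_v=F_\varphi-1,\qquad F_\varphi(\theta)=\frac1m\sum_jF(\theta+\varphi_j).
$$

Since $F_\varphi\ge0$ has mean one, $\langle|Y_v|\rangle\le1/c_0$. On the other hand, discarding nonnegative cross terms gives

$$
2c_0^2\|v\|^2=\langle F_\varphi^2\rangle-1\ge\frac{\langle F^2\rangle}{m}-1>999 .
$$

Thus $\|v\|>22/c_0$, and (ii) yields $\langle|Y_v|\rangle>1.1/c_0$. This contradiction shows that $N>M$. Taking the largest $M$ for which the right side of (A6) is at most $\kappa$ proves part (b). ∎

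### Exact analysis for the Stirling case

We prove Theorem 3, measuring torque in units of $\zeta nRT_0$. Since $\rho+\rho^{-1}=2(1+\epsilon)/\epsilon$,

$$
\frac{\epsilon\sin\theta}{1+\epsilon-\epsilon\cos\theta}
=\frac{2\rho\sin\theta}{1+\rho^2-2\rho\cos\theta}
=2\sum_{k\ge1}\rho^k\sin k\theta .
$$

Substitute this in (2), and put $\lambda=\rho^{-1}-\rho$ and $A=-\delta\lambda-2i$. The result is

$$
\mathcal T^{\rm S}=\delta\rho+\delta\rho^2\cos\theta+(2\rho-\epsilon P)\sin\theta+\operatorname{Re}\Big[A\sum_{k\ge2}\rho^ke^{ik\theta}\Big]. \tag{A7}
$$

In particular, the mean is $\delta\rho$.

*Part (a).* One engine has zero torque at $\theta=0$. For $m\ge2$, let $x=\rho^m$ and $z=xe^{im\theta}$. Keeping the harmonics divisible by $m$ gives

$$
\mathcal T^{\rm S}_m=\delta\rho+\operatorname{Re}\frac{Az}{1-z}.
$$

As $\theta$ varies, $z/(1-z)$ traces the circle with center $x^2/(1-x^2)$ and radius $x/(1-x^2)$. Therefore

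$$
\min_\theta\mathcal T^{\rm S}_m=\frac{\delta(\rho-x^2/\rho)-x\sqrt{4+\delta^2\lambda^2}}{1-x^2}.
$$

The numerator is a difference of two positive terms. Comparing their squares, the minimum is positive exactly when

$$
\delta^2(1-x^2)(\rho^2-x^2/\rho^2)>4x^2 .
$$

For $m=2$ the left side vanishes. For $m\ge3$ this inequality is (6).

*Part (b).* We use a power-sum argument of the type introduced by Turán (see [14]). By (A7) and the hypothesis, $|c_1|\ge\rho^2$ and $|c_k|\ge\rho^k$ for $k\ge2$. An inertialess arrangement has $m\ge2$, and fact 2 gives

$$
|p_1|<\delta/\rho,\qquad |p_k|<\delta\rho^{1-k}\quad(k\ge2).
$$

Consider the power-series identity

$$
\prod_{j=1}^m(1-e^{i\varphi_j}z)=\exp\Big(-\sum_{k\ge1}\frac mkp_kz^k\Big).
$$

On the left, the coefficient of $z^m$ has modulus one. On the right, its modulus is at most $\exp\big(\sum_{k\le m}\frac mk|p_k|\big)-1$. Since $m/k\le m-k+1$ for $1\le k\le m$,

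$$
\log2\le\sum_{k=1}^m\frac mk|p_k|
<\delta\rho^{1-m}\Big[m\rho^{m-2}+\sum_{j=0}^{m-2}(j+1)\rho^j\Big].
$$

The bracket equals $3$ for $m=2$, and is at most $0.3+0.9^{-2}<3$ for $m\ge3$. Hence $\delta>0.23\rho^{m-1}$.

For $\rho\le1/10$, formula (6) gives $\delta_{m+1}\le2.02\rho^m\le0.202\rho^{m-1}$. So $m+1$ equidistant engines are inertialess, and $N_{\rm eq}\le N+1$. ∎

### Exact analysis for the Brownian case

We prove Theorem 4. Let $\boldsymbol\sigma=(\sigma_x,\sigma_z)$ be the two real Pauli matrices. Write $C=C_0(tI+\mathbf v\cdot\boldsymbol\sigma)$, where

$$
t=2+\tfrac\beta2\cos\theta,\qquad
\mathbf v=(v_x,v_z)=\Big(-1-\beta\cos\theta,\;-\tfrac{\sqrt3}2\beta\sin\theta\Big).
$$

The quantity $d=t^2-|\mathbf v|^2=3-\frac34\beta^2$ is independent of $\theta$. Consequently,

$$
\mathbf v\cdot\mathbf v'=tt',\qquad C^{-1}=\frac{tI-\mathbf v\cdot\boldsymbol\sigma}{C_0d}.
$$

Write $\Sigma=C_0d\,(s_0I+\mathbf s\cdot\boldsymbol\sigma)$ and $h=k_B(T_1-T_2)/2$. The traceless part of the first equation in (3) is $t\mathbf s-s_0\mathbf v=(0,h)$. The second equation then gives

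$$
\mathcal T^{\rm B}=-t's_0+\mathbf v'\cdot\mathbf s
=\frac{s_0(\mathbf v\cdot\mathbf v'-tt')+hv_z'}{t}
=\frac{hv_z'}{t},
$$

which is the torque in (7).

Since $\beta/4=2\eta/(1+\eta^2)$, the Poisson kernel expansion yields

$$
\frac{\mathcal T^{\rm B}}{\tau}=\frac{4}{4+\beta\cos\theta}-1
=\frac{1+\eta^2}{1-\eta^2}\sum_{k\in\mathbb Z}(-\eta)^{|k|}e^{ik\theta}-1 .
$$

The constant term gives $c_0$. Keeping the multiples of $m$ leaves a Poisson kernel with parameter $(-\eta)^m$, whose minimum is $(1-\eta^m)/(1+\eta^m)$. Thus

$$
\min_\theta\frac{\mathcal T^{\rm B}_m}{\tau}=\frac{2(\eta^2-\eta^m)}{(1-\eta^2)(1+\eta^m)} .
$$

This proves (8), and the right side is positive for $m\ge3$.

Finally, $\mathcal T^{\rm B}/\tau\le0$ on a closed half circle. Any two closed half circles intersect. Every arrangement of two engines therefore has an angle at which $\mathcal T^{\rm B}_\varphi/\tau\le0$, although the mean of this function is positive. ∎

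## Appendix B: Optimizing the phases

We prove Theorem 5.

*Part (a).* We use the following theorem of Guo, Fang and Lu [8]. For any finite family of real vectors $V_j$ of Euclidean norm at most one, there are signs $\varepsilon_j=\pm1$ such that every coordinate of $\sum_j\varepsilon_jV_j$ has modulus at most $K=3\sqrt{2\pi}$. Karingula and Lovett [9] give an elementary proof with the constant $36$. The theorem extends to square-summable sequences: truncate the coordinates, and note that some choice of signs recurs for infinitely many truncations.

We start with many engines and repeatedly discard half of them. This halving scheme is the standard passage from discrepancy bounds to approximation [15].

Suppose that we have $2n$ phases, one in each of $2n$ equal arcs. Merge neighboring arcs into $n$ arcs of length $h=2\pi/n$. Let $x_j,y_j$ be the phases in the $j$th merged arc, and set

$$
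a_j(\theta)=\mathcal T(\theta+x_j)-\mathcal T(\theta+y_j).
$$

Associate with $a_j$ a vector $V_j$ with two groups of coordinates:

- the values $a_j(\ell h)/\sqrt h$ for $0\le\ell<n$;
- the inner products of $a_j'$ with the $L^2$-normalized, mean-zero Haar functions on all dyadic subintervals of the intervals $[\ell h,(\ell+1)h]$, including those intervals themselves.

By the Cauchy–Schwarz inequality, $a_j(\ell h)^2/h$ is at most the integral of $(\mathcal T')^2$ over the $j$th arc shifted by $\ell h$. These shifted arcs tile the circle, so the first group has squared norm at most $2\pi\Lambda^2$. By Bessel's inequality, the second group has squared norm at most $\int(a_j')^2\le8\pi\Lambda^2$.

We can thus choose signs for which every coordinate of $\sum_j\varepsilon_jV_j$ has modulus at most $B=K\sqrt{10\pi}\,\Lambda$.

Let $a=\sum_j\varepsilon_ja_j$. It equals its piecewise linear interpolant on the grid $\{\ell h\}$, plus the series of integrated Haar functions weighted by the Haar coefficients of $a'$. The interpolant is bounded by $B\sqrt h$. At level $l\ge0$, the integrated Haar functions have nonoverlapping supports and height $\frac12\sqrt{h2^{-l}}$. Hence

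$$
\max|a|\le B\sqrt h\Big(1+\frac12\sum_{l\ge0}2^{-l/2}\Big)\le38.2\,K\Lambda\,n^{-1/2}.
$$

Keep $x_j$ when $\varepsilon_j=1$, and keep $y_j$ otherwise. The effective torque changes by $a/(2n)$, which has modulus at most $19.1K\Lambda n^{-3/2}$. One phase remains in each of the $n$ arcs, so the step can be repeated.

Begin with $2^Hm$ equidistant engines and halve $H$ times. The total change is at most

$$
\frac{19.1}{1-2^{-3/2}}\,K\Lambda m^{-3/2}\le29.6\,K\Lambda m^{-3/2}.
$$

The ripple of the initial arrangement tends to zero as $H\to\infty$, by uniform continuity of $\mathcal T$. For large $H$, the final ripple is therefore at most $30K\Lambda m^{-3/2}\le226\Lambda m^{-3/2}$.

*Part (b).* Take the torque (A3) with $D=2m$. It has $L\le10(2m)^{3/2}<29m^{3/2}$. The classical Fejér-kernel bound for power sums [14] gives, for every arrangement,

$$
\begin{aligned}
\big\langle(\mathcal T_\varphi-c_0)^2\big\rangle
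&=\sum_{0<|k|\le2m}|p_k|^2\ge\sum_{|k|\le2m}f_k|p_k|^2-1\\
&=\frac1{m^2}\sum_{j,j'}F(\varphi_j-\varphi_{j'})-1\ge\frac{2m+1}{m}-1>1 .
\end{aligned}
$$

This proves the claim. ∎

## Appendix C: Parameters used

The numbers in Section III A are evaluations of the formulas above, and no simulations were used. We take the parameters of [1].

| Parameter | Value |
|---|---|
| $s$ | $71\ \text{mm}^2$ |
| $r$ | $3.5$ mm |
| $V_0$ | $44\,900\ \text{mm}^3$ |
| $p_0$ | $101.3$ kPa |
| $n$ | $0.00185$ mol |
| $\zeta$ | $0.94$ |
| $\alpha$ | $0.17$ |
| $T_0$ | $297.15\ \text{K}+\Delta T/2$ |

They give $\epsilon\approx5.53\times10^{-3}$, $\rho\approx2.75\times10^{-3}$ and $\delta_3\approx1.51\times10^{-5}$. For $0<\Delta T\le15$ K, the range studied in [1], we have $\epsilon P-2\rho>2\times10^{-4}>2\rho^2$. The hypotheses of Theorem 3(b) therefore hold throughout that range.

## References

[1] J. Ventura Siches, O. Movilla Miangolarra, A. Taghvaei, Y. Chen, and T. T. Georgiou, *Inertialess gyrating engines*, arXiv:2208.01292 (2022).

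[2] S. Yin, H. Kori, and Y. Izumida, *Synchronization approach to achieving maximum power and thermal efficiency for weakly-coupled low-temperature-differential Stirling engines*, arXiv:2302.11308 (2023); see also arXiv:2501.03185 (2025).

[3] N. S. Bakhvalov, *An estimate of the mean remainder term in quadrature formulae*, Zh. Vychisl. Mat. Mat. Fiz. **1**, 64 (1961).

[4] P. Kritzer, F. Y. Kuo, D. Nuyens, and M. Ullrich, *Lattice rules with random $n$ achieve nearly the optimal $O(n^{-\alpha-1/2})$ error independently of the dimension*, J. Approx. Theory **240**, 96 (2019); arXiv:1706.04502.

[5] T. Goda, Y. Kazashi, and Y. Suzuki, *Randomizing the trapezoidal rule gives the optimal RMSE rate in Gaussian Sobolev spaces*, arXiv:2212.11476; Y. Suzuki, N. Hyvönen, and T. Karvonen, *Möbius-transformed trapezoidal rule*, arXiv:2407.13650.

[6] S. Toyabe and Y. Izumida, *Experimental characterization of autonomous heat engine based on minimal dynamical-system model*, Phys. Rev. Research **2**, 033146 (2020).

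[7] O. Movilla Miangolarra, A. Taghvaei, Y. Chen, and T. T. Georgiou, *Thermodynamic engine powered by anisotropic fluctuations*, arXiv:2203.07573 (2022).

[8] S. Guo, E. X. Fang, and J. Lu, *Vector balancing via directional total variation*, arXiv:2609.11189 (2026).

[9] S. R. Karingula and S. Lovett, *An elementary proof of the Komlós conjecture*, arXiv:2609.20979 (2026).

[10] W. Rudin, *Some theorems on Fourier coefficients*, Proc. Amer. Math. Soc. **10**, 855 (1959).

[11] M. Rudelson and R. Vershynin, *On sparse reconstruction from Fourier and Gaussian measurements*, Comm. Pure Appl. Math. **61**, 1025 (2008).

[12] I. Haviv and O. Regev, *The restricted isometry property of subsampled Fourier matrices*, in Proceedings of the ACM–SIAM Symposium on Discrete Algorithms (2016).

[13] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

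[14] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis* (American Mathematical Society, 1994), Chap. 5.

[15] J. Matoušek, *Geometric Discrepancy* (Springer, 1999).
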